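# The entanglement limits of signal transfer in optical teleportation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best two quadrature signal transfer $T_q$ that a given amount of entanglement allows, over all deterministic teleporters, Gaussian or not. If the mean amplitude of the input is known only to the receiver, the least shortfall $2-T_q$ with $E$ nats of entanglement is $\exp[-(2\pi/\sqrt3)e^{E}+O(E)]$, whereas the standard teleporter reaches only order $e^{-E}$. If both stations know the mean amplitude, we find the optimum exactly for every pure resource. We also show that over any bounded range of amplitudes, arbitrarily weak squeezing suffices to beat the classical limits on signal transfer and conditional variance together.

## I. Introduction

Shared entanglement and a classical message are enough to move an unknown quantum state between two stations [1]. The version for field quadratures was proposed by Vaidman [2] and by Braunstein and Kimble [3], and realized by Furusawa et al. [4]. This *standard teleporter* consumes a two-mode squeezed vacuum of squeezed variance $e^{-2r}$, and uses homodyne detection and linear feedforward.

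Ralph and Lam [5], and Ralph, Lam and Polkinghorne [6], assessed such devices by their signal transfer $T_q$ and conditional variance $V_q$. An ideal device has $T_q=2$ and $V_q=0$. They showed that linear schemes without entanglement obey $T_q\le1$ and $V_q\ge1$. For a coherent input and gain $g$, the standard teleporter has output variance

$$W=1+2(g-\tanh r)^2\cosh^2r, \tag{1}$$

with $T_q=2g^2/W$ and $V_q=W-g^2$. Its best values are therefore $2-T_q=1/\cosh^2r$ and $V_q=1/\cosh2r$. In terms of the entanglement entropy $E$, in nats, the first is about $e^{1-E}$. It passes both classical limits at once only above 3 dB of squeezing [6].

Bowen et al. refined these criteria and applied them experimentally [7]. Liuzzo-Scorpo et al. found which phase-insensitive Gaussian channels a limited Gaussian resource can implement [8]. Adesso recently proved that no protocol implements the thermal-loss, amplifier or additive-noise channels with less entanglement than the gain-tuned standard one [9]. Better $T$–$V$ values have been obtained by post-selection [10]. Andersen and Ralph showed that discrete teleporters can handle weak fields efficiently [11].

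Here we optimize over all deterministic protocols made of local operations and two-way classical communication, without requiring the overall channel to be Gaussian. The input is a coherent state $|\alpha+\beta\rangle$, where $\beta$ is the small signal and $\alpha$ is the mean amplitude, which we call the *carrier*. The answer depends on who knows the carrier.

**(i) Carrier known to both stations.** This covers a test with weak modulation of vacuum sidebands. Let the resource be pure, with largest Schmidt probability $p$. Put $C=2\sqrt{p(1-p)}$ if $p\ge1/2$, and $C=1$ otherwise. Then

$$\max T_q=1+C^2. \tag{2}$$

If $C>0$, the maximum is attained with $V_q$ as small as desired. Among *balanced* teleporters, which have the same gain $g\ge0$ and variance $W$ in both quadratures,

$$\min W=\begin{cases}1,& g\le C,\\[2pt] 1+2(g-C)^2/(1-C^2),& C<g<1/C,\\[2pt] 2g^2-1,& g\ge 1/C.\end{cases} \tag{3}$$

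**(ii) Carrier known only to the receiver.** This is our main result. The carrier is arbitrary, and is revealed to the receiver after all communication has ended. Let $\delta(E)$ be the infimum of $\sup_\alpha(2-T_q)$ over all protocols and all resources, pure or mixed, with entanglement of formation at most $E$. Then, as $E\to\infty$,

$$\ln\frac1{\delta(E)}=\kappa\,e^{E}+O(E),\qquad \kappa=\frac{2\pi}{\sqrt3}. \tag{4}$$

A balanced teleporter with $V_q=(2-T_q)/2$ attains this law. For each fixed $n\ge1$, the same law holds for the least worst-case infidelity on states with at most $n$ photons above the carrier, including states entangled with a reference.

**(iii) Carrier known to neither station.** Take any entangled pure resource, any $\alpha_{\max}<\infty$ and any $\varepsilon>0$. Then one fixed teleporter has $T_q>1$ and $V_q<\varepsilon$ for all $|\alpha|\le\alpha_{\max}$.

The construction for (ii) uses the hexagonal code of Gottesman, Kitaev and Preskill [12], much as lattices are used classically for coding with side information at the decoder [13]. Its converse builds on the continuous variable MacWilliams identity, which Burchards [14] combined with the Cohn–Elkies method [15] to bound code distances. The sharp constant comes from the planar Cohn–Elkies function of Ref. [16].

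## II. The Entanglement Limits

### The criteria for an arbitrary teleporter

Let $X=a+a^\dagger$ and $P=-i(a-a^\dagger)$, so that $[X,P]=2i$ and the vacuum variance is 1. Write $|j_\alpha\rangle=D(\alpha)|j\rangle$ for the displaced Fock states.

Any protocol can be described by Kraus operators $K_\omega$ from the input to the receiver, with $\int K_\omega^\dagger K_\omega\,d\omega=I$. The label $\omega$ records all measurement results, the term in a pure-state decomposition of the resource, and a complete measurement of whatever the sender keeps. Giving $\omega$ to the receiver can only help. His final local operation, the *decoder*, splits each $K_\omega$ further into operators that map to the output mode.

For continuous outcomes $K_\omega$ may be unbounded. However, $K_\omega h^{a^\dagger a}$ is Hilbert–Schmidt for every $0<h<1$ and almost every $\omega$, which is all we need. An integral with no measure shown is over $\omega$.

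To first order in $\beta$ the input is $|0_\alpha\rangle+\beta|1_\alpha\rangle$, up to a phase. Put $u=K_\omega|0_\alpha\rangle$ and $v=K_\omega|1_\alpha\rangle$, with the decoder included. The signal gains are

$$g_+=\mathrm{Re}\int\langle u|X|v\rangle,\qquad g_-=\mathrm{Re}\int i\langle u|P|v\rangle. \tag{5}$$

Since $\delta X|0_\alpha\rangle=|1_\alpha\rangle$ and $\delta P|0_\alpha\rangle=i|1_\alpha\rangle$, these are also the symmetrized input–output covariances. Let $W_\pm$ be the output variances at $\beta=0$, assumed finite. The definitions of Ref. [6] then read

$$T^\pm=\frac{g_\pm^2}{W_\pm},\qquad V^\pm=W_\pm-g_\pm^2,\qquad T_q=T^++T^-,\qquad V_q=\frac{V^++V^-}2.$$

Let $G_\omega$ be the $2\times2$ Gram matrix of $u$ and $v$, so that $\int G_\omega=I$. All our limits follow from the number

$$c(\alpha)=\int\sqrt{\det G_\omega}. \tag{6}$$

The function $\sqrt{\det}$ is concave and homogeneous on positive $2\times2$ matrices. Hence no decoder can increase $c$.

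Where $w=\|u\|^2$ is nonzero, write

$$u=\sqrt w\,\hat u,\qquad v=\sqrt w\,(s\,\hat u+t\,\hat u_\perp),$$

with $\hat u,\hat u_\perp$ orthonormal and $t\ge0$. Outcomes with $w=0$ contribute nothing to $g_\pm$, $W_\pm$ or $c$. We have

$$\int w=1,\qquad \int ws=0,\qquad \int w(|s|^2+t^2)\le1,\qquad \int wt=c. \tag{7}$$

Subtract the output means from $X$ and $P$, which leaves Eq. (5) unchanged. For real $\mu_\pm$ define

$$Y=\mu_+X+i\mu_-P,\qquad y=\langle\hat u|Y|\hat u\rangle,\qquad b=\big(\|Y^\dagger\hat u\|^2-|y|^2\big)^{1/2}.$$

Because $[Y,Y^\dagger]=4\mu_+\mu_-$ and $\|Y\hat u\|\ge|y|$, we have $b^2\ge4\mu_+\mu_-$. Moreover,

$$\sum_\pm\mu_\pm g_\pm\le\int w\,(|s||y|+tb),\qquad \sum_\pm\mu_\pm^2W_\pm=\int w\,(|y|^2+b^2)-2\mu_+\mu_-.$$

Completing the squares and using Eq. (7) gives

$$\sum_\pm(2\mu_\pm g_\pm-\mu_\pm^2W_\pm)\le1+2\mu_+\mu_--\int w\,(b-t)^2.$$

If $\mu_+\mu_-<0$, the right side is below 1. Otherwise put $m=2\sqrt{\mu_+\mu_-}$. Then $b\ge m$, and Jensen's inequality yields

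$$\sum_\pm(2\mu_\pm g_\pm-\mu_\pm^2W_\pm)\le1+\tfrac12m^2-(m-c)_+^2, \tag{8}$$

where $x_+=\max(x,0)$. The left side equals $T_q$ when $\mu_\pm=g_\pm/W_\pm$. The right side is largest at $m=2c$. Therefore

$$T_q\le1+c(\alpha)^2. \tag{9}$$

The same number limits the fidelity $F$ for teleporting half of a maximally entangled state of the qubit $\{|0_\alpha\rangle,|1_\alpha\rangle\}$. The trace of $K_\omega$ on this qubit has modulus at most $\mathrm{Tr}\sqrt{G_\omega}$, so

$$F\le\frac14\int\big(\mathrm{Tr}\sqrt{G_\omega}\big)^2=\frac{1+c}2,\qquad 1-F\ge\frac{1-c^2}4. \tag{10}$$

Without entanglement every $K_\omega$ has rank one, so $t=0$ and $T_q\le1$. In that case the Cauchy–Schwarz inequality gives $g_+^2\le\int w\langle X\rangle_{\hat u}^2$. Hence $V^+\ge\int w\,\mathrm{Var}_{\hat u}X$, and likewise for $P$, so $V_q\ge1$. Both classical limits of Ref. [6] thus hold without linearity.

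### The limit for a known carrier

Let $\rho_B$ be the receiver's reduced state of a pure resource. For any input state $\sigma$ and any unitarily invariant norm,

$$\int\|K_\omega\sigma K_\omega^\dagger\|\ge\|\rho_B\|. \tag{11}$$

This is Vidal's monotonicity argument [17]. Purify $\sigma$ on the sender's side, so that the two stations hold a pure state and have the same nonzero spectrum. A measurement by one station leaves the other's state unchanged on average. By the triangle inequality, the average norm cannot fall at any step.

Apply Eq. (11) with the operator norm and $\sigma=\frac12(|0_\alpha\rangle\langle0_\alpha|+|1_\alpha\rangle\langle1_\alpha|)$. If $\lambda_1\ge\lambda_2$ are the eigenvalues of $G_\omega$, it says that $\int\lambda_1\ge2p$. Since $\int(\lambda_1+\lambda_2)=2$,

$$c\le\Big(\int\lambda_1\int\lambda_2\Big)^{1/2}\le C.$$

With Eq. (9), this proves the upper bound in Eq. (2).

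For a balanced teleporter, set $\mu_\pm=m/2$ in Eq. (8) and replace $c$ by $C$:

$$\tfrac12m^2(W-1)\ge2mg-m^2-1+(m-C)_+^2.$$

The choice $m=(1-C^2)/(g-C)$ gives the second line of Eq. (3) as a lower bound, and $m=1/g$ gives the third. The first line is the uncertainty relation.

### The limit for an unknown carrier

Now let $K_\omega$ denote the operators before the decoder, which do not depend on $\alpha$. Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Suppose that for some real $k\ge1$ and all states $\sigma$,

$$\int\|K_\omega\sigma K_\omega^\dagger\|_2\ge k^{-1/2}. \tag{12}$$

By Eq. (11), this holds with $k=1/\mathrm{Tr}\rho_B^2$ for a pure resource. It holds with $k=e^E+1$ for any resource of entanglement of formation at most $E$. To see this, take a nearly optimal decomposition, and use $\|\rho_B\|_2\ge e^{-S(\rho_B)/2}$ and the convexity of the exponential.

We shall prove that, for an absolute constant $b_0>0$,

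$$\bar\delta:=\mathbb E\,[1-c(\alpha)^2]\ge b_0\,k^{-8}e^{-\kappa k}. \tag{13}$$

Here $\mathbb E$ averages over carriers with density $e^{-|\alpha|^2/L}/\pi L$, and $L$ will be chosen below. By Eqs. (9) and (10), this gives both converses in (ii).

*Step 1: if $c$ is near 1, the outcome says little about the carrier.* Put $Q_\omega(\alpha)=\|K_\omega|\alpha\rangle\|^2$ and $\bar Q_\omega=\mathbb EQ_\omega$, so that $\int\bar Q_\omega=1$. The gradient in the $\alpha$ plane satisfies $|\nabla Q_\omega|=2|G_{01}|$. Also

$$|G_{01}|^2+\det G=G_{00}G_{11}\le(\tfrac12\mathrm{Tr}\,G)^2.$$

Minkowski's inequality therefore gives $\int|G_{01}|\le\sqrt{1-c^2}$.

For a Gaussian measure with variance $L/2$ in each coordinate, Pisier's inequality [18] states that $\mathbb E|Q-\mathbb EQ|\le\frac12\sqrt{\pi L}\;\mathbb E|\nabla Q|$. Hence

$$\int\mathbb E|Q_\omega-\bar Q_\omega|\le\sqrt{\pi L\bar\delta}. \tag{14}$$

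*Step 2: each outcome looks thermal on a large disc.* Let $\theta=(1-h^2)h^{2a^\dagger a}$ be the thermal state with mean photon number $L=h^2/(1-h^2)$. Put $\tau=\mathrm{Tr}\,\theta^2=1/(2L+1)$. Its characteristic function is $\chi_\theta(\xi)=e^{-|\xi|^2/2\tau}$.

Define

$$\rho_\omega=\sqrt\theta\,K_\omega^\dagger K_\omega\sqrt\theta,\qquad \chi_\omega(\xi)=\mathrm{Tr}\,\rho_\omega D(\xi).$$

Then $\langle z|\rho_\omega|z\rangle=(1-h^2)e^{-(1-h^2)|z|^2}Q_\omega(hz)$. Antinormal ordering of $D(\xi)$ gives

$$\chi_\omega(\xi)=e^{|\xi|^2/2}\,\mathbb E\big[Q_\omega(\alpha)\,e^{(\xi\bar\alpha-\bar\xi\alpha)/h}\big].$$

In particular $\mathrm{Tr}\rho_\omega=\bar Q_\omega$, and replacing $Q_\omega$ by 1 gives $\chi_\theta$. On any disc $|\xi|\le R$ we thus have

$$|\chi_\omega-\bar Q_\omega\chi_\theta|\le\eta_\omega:=e^{R^2/2}\,\mathbb E|Q_\omega-\bar Q_\omega|.$$

By Eq. (14) and $\pi L\le2/\tau$,

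$$\int\eta_\omega\le e^{R^2/2}\sqrt{2\bar\delta/\tau}. \tag{15}$$

*Step 3: such an operator must be very mixed.* Write $d\nu=d^2\xi/\pi$ and

$$\tilde f(\xi)=\int f(\zeta)\,e^{\xi\bar\zeta-\bar\xi\zeta}\,d\nu(\zeta).$$

We use the theorem that the planar Cohn–Elkies bound is sharp [16]. In the present units it provides a real radial Schwartz function $f$ with

$$f(0)=\tilde f(0)=1,\qquad \tilde f\ge0,\qquad f(\xi)\le0\ \text{ for }|\xi|^2\ge\kappa. \tag{16}$$

Fix $M\ge1$ such that $\tilde f(\xi)\ge1-M|\xi|^2$, and set

$$\Phi(\xi)=f\big(\xi/\sqrt{k+2}\big),\qquad R^2=\kappa(k+2),\qquad \varrho^2=\frac1{M(k+2)^2}.$$

Then $\Phi\le1$ everywhere, and $\Phi\le0$ for $|\xi|\ge R$. Its transform $\tilde\Phi(\xi)=(k+2)\tilde f(\sqrt{k+2}\,\xi)$ is nonnegative everywhere, and is at least $k+1$ for $|\xi|\le\varrho$.

Fix $\omega$. Let $\{e_i\}$ be an orthonormal eigenbasis of $\sqrt{\rho_\omega}\,\theta\sqrt{\rho_\omega}$, and put $\psi_i=\sqrt{\rho_\omega}\,e_i$. Then $\rho_\omega=\sum_i|\psi_i\rangle\langle\psi_i|$. The nonzero numbers $\langle\psi_i|\theta|\psi_i\rangle$ are the nonzero eigenvalues of $K_\omega\theta^2K_\omega^\dagger$.

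With $\chi_i(\xi)=\langle\psi_i|D(\xi)|\psi_i\rangle$, we have

$$B(\xi):=\mathrm{Tr}\big[\rho_\omega D(\xi)\rho_\omega D(\xi)^\dagger\big]=\sum_{i,j}|\langle\psi_i|D(\xi)|\psi_j\rangle|^2\ge\sum_i|\chi_i(\xi)|^2.$$

The Plancherel formula for characteristic functions shows that $B$ is the transform of $|\chi_\omega|^2$. This is the MacWilliams identity [14]. It follows that

$$
\begin{aligned}
(k+1)\sum_i\int_{|\xi|\le\varrho}|\chi_i|^2d\nu&\le\int\tilde\Phi B\,d\nu=\int\Phi\,|\chi_\omega|^2d\nu\\
&\le\int_{|\xi|\le R}|\chi_\omega|^2d\nu\le\big(\bar Q_\omega\sqrt\tau+R\,\eta_\omega\big)^2.
\end{aligned}\tag{17}
$$

The last step uses $\int\chi_\theta^2\,d\nu=\tau$ and the fact that the disc has $\nu$-measure $R^2$.

Next, split $\langle\psi_i|\theta|\psi_i\rangle=\int\chi_\theta\chi_i\,d\nu$ at $|\xi|=\varrho$. Using Cauchy–Schwarz inside and $|\chi_i|\le\|\psi_i\|^2$ outside, we get

$$\langle\psi_i|\theta|\psi_i\rangle\le\Big(\tau\int_{|\xi|\le\varrho}|\chi_i|^2d\nu\Big)^{1/2}+2\tau e^{-\varrho^2/2\tau}\|\psi_i\|^2.$$

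Take the $\ell^2$ norm over $i$, and use Eq. (17) and $\sum_i\|\psi_i\|^2=\bar Q_\omega$. This gives

$$\frac1\tau\|K_\omega\theta^2K_\omega^\dagger\|_2\le\frac{\bar Q_\omega+R\,\eta_\omega/\sqrt\tau}{\sqrt{k+1}}+2e^{-\varrho^2/2\tau}\,\bar Q_\omega. \tag{18}$$

*Step 4: comparison with the resource.* Choose $L$ so that

$$\tau=\frac{\varrho^2}{2\ln[12(k+1)^{3/2}]}.$$

Integrate Eq. (18) over $\omega$, and apply Eq. (12) with $\sigma=\theta^2/\tau$ together with Eq. (15). After multiplying by $\sqrt{k+1}$ we find

$$1+\frac1{3k}\le\sqrt{1+\frac1k}\le1+\frac R\tau e^{R^2/2}\sqrt{2\bar\delta}+\frac1{6(k+1)}.$$

Therefore

$$\bar\delta\ge\frac{\tau^2e^{-R^2}}{72\,k^2R^2}.$$

Since $R^2=\kappa(k+2)$ and $1/\tau=O(k^2\ln2k)$, Eq. (13) follows. Carriers of mean photon number $L=O(k^2\ln2k)$ are already enough to enforce it.

## III. Quantum Teleportation

We now construct teleporters that reach these limits. They share two ingredients.

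The first is deterministic conversion of a pure resource [19] with Schmidt probabilities $p=p_0\ge p_1\ge\cdots$. We give the measurements explicitly, to cover infinite Schmidt rank.

- If $p\le1/k$ for an integer $k$, lay intervals of lengths $kp_j\le1$ end to end on $[0,k)$. For $x\in[0,1)$, let $J_x$ label the $k$ distinct intervals containing $x,x+1,\dots,x+k-1$. The operators $\sum_{j\in J_x}(kp_j)^{-1/2}|j\rangle\langle j|$ form a local measurement. Every outcome leaves a maximally entangled state of rank $k$.
- If $1/2<p<1$, put $q=1-p$. The measurement with operators $\sqrt{p_j/q}\,|0\rangle\langle0|+|j\rangle\langle j|$, for $j\ge1$, leaves $\sqrt p\,|00\rangle+\sqrt q\,|11\rangle$ after relabelling.

Every entangled pure resource thus yields a pair $\sqrt p\,|00\rangle+\sqrt q\,|11\rangle$ with $2\sqrt{pq}=C$. When the original $p$ is at most $1/2$, we use the first measurement with $k=2$ and reset $p=q=1/2$.

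The second ingredient is a decoder. Knowing $\alpha$ and $\omega$, the receiver maps $\hat u\mapsto|0\rangle$ and $\hat u_\perp\mapsto|1\rangle$, and then applies $D(\gamma\bar s/2)$ with $\gamma$ real. Equations (5) and (7) give

$$g_\pm=c+\gamma S_\pm,\qquad W_\pm=1+\gamma^2S_\pm, \tag{19}$$

where $S_+=\int w(\mathrm{Re}\,s)^2$ and $S_-=\int w(\mathrm{Im}\,s)^2$.

### Carrier known to both stations

The sender tests whether the input lies in the span of $|e_\pm\rangle=(|0_\alpha\rangle\pm e^{i\varphi}|1_\alpha\rangle)/\sqrt2$. If it does not, the receiver outputs the vacuum. That outcome has $u=v=0$. Otherwise she teleports the qubit [1] in the basis $e_\pm$. The Kraus operators in that basis are $\mathrm{diag}(\sqrt p,\sqrt q)$ and $\mathrm{diag}(\sqrt q,\sqrt p)$, for which

$$w=\tfrac12,\qquad s=\pm\sqrt{1-C^2}\,e^{-i\varphi},\qquad t=C.$$

Take $\varphi=0$ and $\gamma=1/C$. Equation (19) gives $g_+=1/C$, $W_+=1/C^2$, $g_-=C$ and $W_-=1$. Hence $T_q=1+C^2$ and $V^+=0$. Squeezing $P$ at the output makes $V^-$ as small as desired, and changes neither $T_q$ nor $V^+$. This proves Eq. (2).

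Alternatively, choose $\varphi=0$ or $\pi/2$ with equal probability. Then $S_\pm=(1-C^2)/2$, and varying $\gamma$ traces out the middle line of Eq. (3). Attenuating the output at $g=C$ gives the first line. Quantum-limited amplification of the output at $g=1/C$ gives the third. This completes the proof of (i).

### Carrier known only to the receiver

Let $k\ge2$ be an integer. Let $\Gamma$ be the hexagonal lattice generated by $\xi_1=\sqrt{\kappa k}$ and $\xi_2=e^{i\pi/3}\xi_1$. Its cell has area $\pi k$, so $D(\xi_1)$ and $D(\xi_2)$ commute. They are the stabilizers of a $k$-level code [12].

The sender measures both stabilizers. She then teleports the remaining $k$-level system, using a maximally entangled state of rank $k$.

Explicitly, choose a rescaled quadrature $x$ in which $D(\xi_1)$ multiplies by $e^{2\pi ix}$ and $D(\xi_2)$ translates by $\pm k$. The Zak transform [20]

$$(K_\omega\psi)_j=\sum_{l\in\mathbb Z}\psi(\omega_1+j+lk)\,e^{-2\pi il\omega_2},\qquad \omega\in[0,1)^2,\quad 0\le j<k,$$

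is unitary from $L^2(\mathbb R)$ to $L^2([0,1)^2;\mathbb C^k)$. It turns the stabilizers into multiplication by $e^{2\pi i\omega_1}$ and $e^{\pm2\pi i\omega_2}$. The Fourier coefficients of $\omega\mapsto\langle K_\omega\psi|K_\omega\phi\rangle$ are therefore, up to signs, the numbers $\langle\psi|D(\xi)|\phi\rangle$ with $\xi\in\Gamma$.

Let $G^{(n)}_\omega$ be the Gram matrix of the vectors $K_\omega|j_\alpha\rangle$ with $0\le j\le n$. Conjugating $D(\xi)$ by $D(\alpha)$ changes only its phase. So for every carrier, Parseval's identity gives

$$\int\|G^{(n)}_\omega-I\|_2^2=\sum_{\xi\in\Gamma\setminus0}\ \sum_{i,j=0}^n|\langle i|D(\xi)|j\rangle|^2=:\epsilon_{k,n}. \tag{20}$$

The inner sum is $e^{-|\xi|^2}$ times a polynomial of degree $2n$ in $|\xi|^2$. The shortest vectors of $\Gamma$ have $|\xi|^2=\kappa k$. Thus $\epsilon_{k,n}=O(k^{2n}e^{-\kappa k})$ for fixed $n$. In particular,

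$$\epsilon_{k,1}=\sum_{\xi\in\Gamma\setminus0}(2+|\xi|^4)\,e^{-|\xi|^2}. \tag{21}$$

Let $\lambda_1,\lambda_2$ be the eigenvalues of $G^{(1)}_\omega$. Since $|\sqrt\lambda-1|\le|\lambda-1|$,

$$1-c=\frac12\int\big(\sqrt{\lambda_1}-\sqrt{\lambda_2}\big)^2\le\int\sum_{j=1}^2\big(\sqrt{\lambda_j}-1\big)^2\le\epsilon_{k,1}.$$

The decoder with $\gamma=0$ has $g_\pm=c$ and $W_\pm=1$. For all $\alpha$ it therefore gives

$$2-T_q=2V_q=2(1-c^2)\le4\epsilon_{k,1}. \tag{22}$$

Taking $k=\lfloor e^E\rfloor$ and combining this with Eq. (13) proves Eq. (4).

For states with at most $n$ photons above the carrier, the receiver instead undoes the isometric factor in the polar decomposition of $K_\omega$ on that subspace, as in Ref. [21]. This leaves the Kraus operator $\sqrt G$, where $G=G^{(n)}_\omega$. We have $\int G=I$ and

$$\sqrt G=I+\tfrac12(G-I)-\tfrac12(\sqrt G-I)^2.$$

Hence $\int\langle\phi|\sqrt G|\phi\rangle\ge1-\epsilon_{k,n}/2$ for every pure state $\phi$ of the subspace and a reference. As $d\omega$ is a probability measure here,

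$$F=\int\langle\phi|\sqrt G|\phi\rangle^2\ge1-\epsilon_{k,n}.$$

With Eqs. (10) and (13), this completes the proof of (ii).

### Carrier known to neither station

Let $\psi(x)$ be the input wavefunction in the $X$ representation, so that $P=-2i\partial_x$. Fix a small $\ell>0$. The stations share $\sqrt p\,|00\rangle+\sqrt q\,|11\rangle$.

The sender shifts $X$ by $q\ell$ or by $-p\ell$, controlled by her qubit. She then measures $X$, with result $x$, and measures her qubit in the conjugate basis. After a sign correction the receiver holds

$$\sqrt p\,\psi(x-q\ell)|0\rangle+\sqrt q\,\psi(x+p\ell)|1\rangle.$$

He maps $\sqrt p|0\rangle+\sqrt q|1\rangle$ to the vacuum and $-\sqrt q|0\rangle+\sqrt p|1\rangle$ to the one-photon state. Keeping $x$ as a register, the result is the isometry $U\psi=\phi_0\otimes|0\rangle+\phi_1\otimes|1\rangle$, where

$$\phi_0=p\,\psi(x-q\ell)+q\,\psi(x+p\ell),\qquad \phi_1=\sqrt{pq}\,[\psi(x+p\ell)-\psi(x-q\ell)].$$

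Finally, with $A=\sqrt{pq}\,\ell$, he squeezes and displaces his mode so that $X_{\rm out}=x+AX$ and $P_{\rm out}=P/A$. No step uses $\alpha$.

Direct substitution gives the exact relation

$$X_{\rm out}U\psi=UX\psi+N\psi,\qquad N\psi=\phi_1\otimes\big[\sqrt2A\,|2\rangle-(p-q)\ell\,|1\rangle\big].$$

Let $\psi$ be $|0_\alpha\rangle$ or $|1_\alpha\rangle$. By Taylor's theorem, $\phi_0=\psi+O(\ell)$ and $\phi_1=A[\partial_x\psi+O(\ell)]$ in norm, uniformly for $|\alpha|\le\alpha_{\max}$. For any two such vectors $\psi,\tilde\psi$, it follows that

$$\|N\psi\|=O(\ell^2),\qquad \langle U\tilde\psi|N\psi\rangle=O(\ell^3),$$

$$\langle U\tilde\psi|P_{\rm out}|U\psi\rangle=\frac{i\langle\tilde\phi_1|\phi_0\rangle-i\langle\tilde\phi_0|\phi_1\rangle}A=\langle\tilde\psi|P|\psi\rangle+O(\ell).$$

Since $(X_{\rm out}-2\,\mathrm{Re}\,\alpha)U|0_\alpha\rangle=U|1_\alpha\rangle+N|0_\alpha\rangle$, both $g_+$ and $W_+$ equal $1+O(\ell^3)$. For the other quadrature, $g_-=1+O(\ell)$ and $W_-\le(1+2\|\phi_1\|^2)/A^2$. Therefore

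$$T_q\ge1+pq\,\ell^2-O(\ell^3),\qquad V^+=O(\ell^3),\qquad V^-=O(\ell^{-2}).$$

A further squeezer that multiplies $P_{\rm out}$ by $\ell^{5/4}$ preserves $T_q$ and gives $V_q=O(\ell^{1/2})$. Taking $\ell$ small proves (iii). The estimates on the gains are uniform in $\alpha$, so they also apply to finite signals in either quadrature within the range.

## IV. Discussion

A two-mode squeezed vacuum has $p=1/\cosh^2r$, so our teleporters can be compared with the standard one on the same resource.

With a known carrier, the middle line of Eq. (3) is Eq. (1) with $\tanh r$ replaced by $C$, which is about twice as large at weak squeezing. At unity gain, a balanced teleporter passes both classical limits when $C>1/3$. No other gain lowers this threshold. Indeed, for $C=1/3$ the middle line gives

$$W-2g^2=\tfrac14(g-1)(g-5),\qquad W-1-g^2=\tfrac14(g-1)(5g-1),$$

and one of these is always nonnegative. On the first line $T_q<1$, and on the third $V_q>1$. The balanced threshold is therefore $\tanh^2r=(3-2\sqrt2)/6$, or 1.48 dB in place of 3 dB. The ideal point $T_q=2$, $V_q=0$ is reached at $\cosh^2r=2$, or 7.66 dB.

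When the sender does not know the carrier, the advantage is already large at moderate squeezing. At $\cosh^2r=4$, or 11.4 dB, we may take $k=4$, and Eq. (21) gives $\epsilon_{4,1}<6.4\times10^{-4}$. Hence $2-T_q<2.6\times10^{-3}$ and $V_q<1.3\times10^{-3}$ simultaneously. The standard teleporter has $2-T_q\ge1/4$ and $V_q\ge1/7$ on this resource, and would need about 32 dB to reach $2-T_q=2.6\times10^{-3}$.

These results are consistent with the optimality theorem of Ref. [9], because our channels are not Gaussian on the whole phase space. They also sharpen what a $T$–$V$ measurement certifies. By (iii), finding $T_q>1$ and $V_q<1$ over a bounded range proves that entanglement was present, but these two inequalities alone imply no minimum amount. The margin in (iii) is small and the gains are very unequal. For pure resources, Eqs. (2) and (3) convert measured values into a minimum amount with no assumption of linearity.

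Some questions remain. Our constructions assume ideal non-Gaussian operations and pure resources, although the converse in (ii) covers mixed ones. For the squeezed vacuum in particular, Eqs. (13) and (22) place the best exponent $-\ln(2-T_q)$ between $\kappa\cosh^2r-O(r)$ and $\kappa\cosh2r+O(r)$, which leaves a factor of two open. Finally, only the exact constant in the converse depends on the computer-assisted theorem of Ref. [16]. The earlier functions of Ref. [15] give the same doubly exponential bound with a slightly larger constant.
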